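\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{std}[thm]{Standing Condition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Inductive Limit Structure of the Fourier Transform]
{The Inductive Limit Structure of the Fourier, Cubic and Hexic Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irrational $\theta$ we show that the rotation C*-algebra $A_\theta$ is the closure of an increasing union of Fourier invariant subalgebras, each a direct sum of two matrix algebras and two circle algebras. This solves Elliott's Fourier transform problem, and fewer summands will not do. For the Cubic and Hexic transforms we show that no decomposition into matrix and circle algebras exists, but that one matrix algebra and one algebra over the theta graph suffice. The proof computes the K-theory of the cutdown by an invariant approximately central projection and reproduces it with a map that factors through two rational rotation algebras.
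\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Elliott's Fourier transform problem asks whether the canonical order four automorphism of the irrational rotation algebra is an inductive limit of automorphisms of sums of matrix algebras and circle algebras or, failing that, of type I algebras (see \cite[Section 1]{W4}). Our purpose is to answer this affirmatively for all irrational parameters, and to settle the same question about matrix and circle algebras for every automorphism coming from SL$(2,\Z)$. The results are Theorems \ref{Fourier}, \ref{Cubic} and \ref{sharp} below.

Fix an irrational $\theta\in(0,1)$. The algebra $A_\theta$ is generated by unitaries $U,V$ with $VU=e^{2\pi i\theta}UV$. For $m\in\Z^2$ put $W(m)=e^{\pi i\theta m_1m_2}U^{m_1}V^{m_2}$, so that
\begin{equation}\label{Weyl}
W(m)W(n)=e^{-\pi i\theta\,\omega(m,n)}W(m+n),\qquad \omega(m,n)=m_1n_2-m_2n_1 .
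\end{equation}
The group SL$(2,\Z)$ acts by $\alpha_g(W(m))=W(gm)$. Elements of order $2,3,4,6$ give the Flip $\Phi$ and the Cubic, Fourier and Hexic transforms. The Fourier transform is
\[
\sigma(U)=V^{-1},\qquad \sigma(V)=U .
\]

\begin{dfn}
An \emph{invariant tower} for an automorphism $\alpha$ of $A_\theta$ is an increasing sequence of unital C*-subalgebras $B_n$ with dense union and with $\alpha(B_n)=B_n$. It is an \emph{Elliott tower} if each $B_n$ is a finite direct sum of matrix algebras $M_k$ and circle algebras $M_k(C(\T))$.
\end{dfn}

Elliott and Evans \cite{EE} found an Elliott tower for the identity, and Walters \cite{W1} found one for the Flip. Stacey \cite{St} showed that the Flip is essentially the only toral automorphism preserving a decomposition of the Elliott--Evans form. For $\sigma$ there have been several partial results. Walters built a noncanonical inductive limit automorphism of order four that agrees with $\sigma$ on $K_1$ \cite{W2}. The crossed product by $\sigma$ is AF \cite{W3,ELPW}. For a dense $G_\delta$ set of $\theta$ there are invariant approximately central (AC) projections with nearly finite dimensional cutdowns whose \emph{classes} add up to $[1]$ in $K_0$ of the orbifold \cite{W4}. Recently Gardella \cite{Ga} classified a large class of actions, including the finite order ones above, up to cocycle conjugacy. That theorem compares two given actions and does not by itself produce one with prescribed building blocks. We do not use it.

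In the next two theorems $q,q'$ are the denominators of two consecutive convergents of $\theta$, depending on $n$.

\begin{thm}\label{Fourier}
For every irrational $\theta$, the Fourier transform has an Elliott tower with
\[
B_n\cong M_q\oplus M_{q'}\oplus M_q(C(\T))\oplus M_q(C(\T)).
\]
It acts on $B_n$ by
\[
\sigma(a,b,x,y)=(uau^*,\ u'bu'^*,\ y,\ w\check xw^*),\qquad \check x(z)=x(\bar z),
\]
for unitaries $u,u',w$ with $u^4=1$, $u'^4=1$, $w\check w=1$. The same holds for every $\alpha_g$ of order four.
\end{thm}

Let $\Theta$ be the graph with two vertices joined by three edges.

\begin{thm}\label{Cubic}
For every irrational $\theta$ and every $g$ of order $3$ or $6$, the automorphism $\alpha_g$ has an invariant tower with $B_n\cong M_{q'}\oplus M_q(C(\Theta))$.
\end{thm}

\begin{thm}\label{sharp}
(a) For $g\in\mathrm{SL}(2,\Z)$, the automorphism $\alpha_g$ has an Elliott tower if and only if $g^4=1$.

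(b) In any Elliott tower for $\sigma$, all but finitely many $B_n$ have at least two invariant summands and at least two circle summands that are not invariant.
\end{thm}

\noindent{\bf Application.} The units of the summands in Theorem \ref{Fourier} give an exact partition
\[
1=e_1+e_2+e_3+\sigma(e_3)
\]
into AC projections. Here $e_1,e_2$ are Fourier invariant with cutdowns near matrix algebras, and $e_3$ is Flip invariant with cutdown near a circle algebra. In particular $\sigma$ is K-inductive, in the sense of \cite[Definition 1.1]{W4}, for every irrational $\theta$.

\medskip

The method comes from Walters' paper \cite{W5}. Building on \cite{EL,Ki}, he describes an invariant AC projection by the classes of the cutdowns of a basis for $K_0$ of the Flip orbifold. He computes these by showing that cutting down by a Powers--Rieffel projection amounts to evaluating the field $\{A_t\}$ at a convergent of $\theta$. No Powers--Rieffel form is available for $\sigma$, so we run the argument in the opposite direction. We take a small invariant AC projection for which only the K-theory of the cutdown is known. We reproduce this K-theory by evaluation at two convergents followed by restriction to a graph. Then we substitute the new map for the cutdown. This last step follows the scheme of Lin \cite{L2,L3} and Dadarlat--Eilers \cite{DE}, and uses the equivariant stable uniqueness theorem of Gabe and Szab\'o \cite{GS}.

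\begin{std}
Except in the proof of Theorem \ref{sharp}, $G\subset\mathrm{SL}(2,\Z)$ is a cyclic group of order $N\in\{3,4,6\}$. We write $A=A_\theta$ and $A_\infty=\ell^\infty(A)/c_0(A)\supset A$. The action of $h\in G$ on any $G$-algebra is written $a\mapsto h(a)$.
\end{std}

\noindent{\bf Structure Of Paper.} Section 2 collects the background. Section 3 constructs the AC projection and computes its K-theory. Section 4 realizes such K-theory through rational rotation algebras. Section 5 approximates $A$ by invariant blocks, and Section 6 deduces the three theorems. Two lemmas used in Section 5 are proved in Section 7. Sections 8 and 9 are appendices containing perturbation arguments.

\section{Background Material}

In this section we fix notation for equivariant KK-theory, introduce the building blocks, and put the results we quote into the form needed later.

\subsection{Modules and Transfer}
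Let $C,D$ be unital $G$-algebras. A \emph{module from $C$ to $D$} is a finitely generated projective $G$-Hilbert $D$-module $E$ with a unital equivariant homomorphism $C\to\End(E)$. It has a class $[E]\in KK^G(C,D)$. A \emph{plain} module is the same thing without a group action. Kasparov products are written as compositions of maps. For nonseparable $D$, the group $KK^G(C,D)$ is the direct limit over separable invariant subalgebras. For $H\le G$ we write $K_0^H(D)=KK^H(\C,D)\cong K_0(D\rtimes H)$, and $\res$ forgets the action.

A plain module $E$ gives a module $\Ind E$, the direct sum of its $G$-translates. Every module $E$ is a summand of $\Ind\res E\cong\ell^2(G)\otimes E$. The corresponding operation on classes is the transfer $\tr:KK(C,D)\to KK^G(C,D)$. It satisfies
\begin{equation}\label{Frob}
\res\tr y=\sum_{h\in G}hyh^{-1},\quad x\tr(y)=\tr((\res x)y),\quad \tr(y)x=\tr(y\res x).
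\end{equation}
If $\tr_H:K_0(D)\to K_0^H(D)$ is the transfer for $H$, then $\tr(y)$ acts on $K_0^H$ by
\begin{equation}\label{Mackey}
z\longmapsto\sum_{h\in G/H}\tr_H\big((hyh^{-1})_*\res z\big).
\end{equation}
When $C$ satisfies the UCT and has free K-groups, we regard a homomorphism $K_0(C)\to K_0(D)$ as the element of $KK(C,D)$ that induces it and is zero on $K_1$.

\subsection{The Rotation Algebra and its Orbifolds}
The algebra $A$ is simple and nuclear, satisfies the UCT, and has a unique trace $\tau$. It has real rank zero, stable rank one and tracial rank zero, as do its corners \cite{EE,L2}. The trace identifies the ordered group $K_0(A)$ with $\Z+\Z\theta$. The map $[W(m)]\mapsto m$ identifies $K_1(A)$ with $\Z^2$. Thus $\alpha_g$ acts trivially on $K_0$ and by $g$ on $K_1$.

By \cite{ELPW}, the action of $G$ has the tracial Rokhlin property, and $A\rtimes H$ is a simple AF algebra with a unique trace for $1\ne H\le G$. Put $\tau(z)=\tau(\res z)$ for $z\in K_0^H(A)$. For every $H\le G$ we then have:
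\begin{enumerate}
\item[(P)] \emph{Each class in $K_0^H(A)$ of positive trace is the class of a finitely generated projective $H$-Hilbert $A$-module, and two such modules with the same class are isomorphic.}
\end{enumerate}

\subsection{Graphs and Blocks}
For nontrivial subgroups $H_0,H_1\le G$, let $\Gamma(H_0,H_1)$ be the quotient of $[0,1]\times G$ in which $\{i\}\times G$ is collapsed to $G/H_i$ for $i=0,1$. We call $(0,1)\times\{1\}$ the \emph{base edge}. The ideal $C_0((0,1)\times G)$ gives an exact sequence
\begin{equation}\label{exact}
K_0^{H_0}(D)\oplus K_0^{H_1}(D)\xrightarrow{\ v\ }KK^G\big(C(\Gamma(H_0,H_1)),D\big)\xrightarrow{\ \partial\ }K_1(D).
\end{equation}
Here $v$ comes from evaluation at the vertices and $KK^G(C(G/H),D)=K_0^H(D)$. The element $\partial x$ is the image under $x$ of the unitary equal to $e^{2\pi it}$ on the base edge and to $1$ elsewhere. Sliding an evaluation along the edges gives
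\begin{equation}\label{slide}
v(\tr_{H_0}w,0)=v(0,\tr_{H_1}w),\qquad w\in K_0(D).
\end{equation}

Let $G$ act faithfully on $\T^2=\mathbb R^2/\Z^2$ by rotations for some inner product. The lattice is then square if $N=4$ and hexagonal otherwise. Let $\Omega\subset\T^2$ be the open Voronoi cell of the origin. It is equivariantly homeomorphic to $\C$ with a faithful character $\chi$. Its complement is a graph
\[
\Gamma=\Gamma(H_0,H_1),\qquad (|H_0|,|H_1|)=(3,3),\ (4,2),\ (3,2)\quad\text{for } N=3,4,6 .
\]
From now on $\Gamma,H_0,H_1$ have this meaning. The graph $\Gamma$ is homeomorphic to $\Theta$ for $N=3,6$, and is a figure eight for $N=4$.

Put $Y=\{*\}\sqcup\Gamma$. For $N=3,6$ let $\Gamma'=\Gamma$, $X=Y$, and let $\pi:X\to Y$ be the identity. For $N=4$ let
\[
\Gamma'=\Gamma(H_1,H_1),\qquad X=\{*\}\sqcup\{*'\}\sqcup\Gamma' .
\]
Here $\Gamma'$ consists of two circles, exchanged by a generator of $G$ and reflected by its square. In this case $\pi:X\to Y$ fixes $*$, sends $*'$ to the fixed vertex of $\Gamma$, and is the quotient map on $\Gamma'$.

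A \emph{block} is the $G$-algebra $\End(S)$, where $S$ is a $G$-vector bundle over $X$ of rank $q'$ at $*$ and rank $q$ elsewhere, and $q,q'$ are denominators of consecutive convergents. Vector bundles over graphs are trivial if the action is ignored, so blocks have the form stated in Theorems \ref{Fourier} and \ref{Cubic}. We trivialize $S$ along the closed base edge and translate this trivialization to the other edges. The \emph{edge unitary} of the block is $\mathrm{diag}(e^{2\pi it},1,\dots,1)$ on the base edge and $1$ elsewhere.

A unital equivariant homomorphism from a block to $A$ is \emph{admissible} if it is nonzero on each matrix summand and sends the edge unitary to a nonzero class in $K_1(A)$. Admissible maps are injective. Indeed, a proper closed invariant subset of $\Gamma'$ misses an interval of the base edge, and over such a subset the edge unitary has a gap in its spectrum.

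\subsection{The Continuous Field}
Fix a closed interval $I\subset(0,1)$ with $\theta$ in its interior. Let $\cA$ be the $G$-algebra of continuous sections of $\{A_t\}_{t\in I}$. The next lemma is a KK-version of the homotopy invariance used in \cite{ELPW}.

\begin{lem}\label{field}
Each evaluation $\ev_t:\cA\to A_t$ is a $KK^G$-equivalence.
\end{lem}

\begin{proof}
The amenable group $\Lambda=\Z^2\rtimes G$ has projective representations on $\ell^2(\Z^2)$ given by
\[
\Pi_t(m,h)\delta_n=e^{\pi it\,\omega(m,hn)}\delta_{m+hn}.
\]
It acts on $C(I,\cK)$ by conjugation. A finite subgroup $L\le\Lambda$ is cyclic, so $\Pi_t|_L$ can be rescaled, continuously in $t$, to a representation. Hence $C(I,\cK)$ is $L$-equivariantly Morita equivalent to $C(I)$, compatibly with evaluation. So evaluation at $t$ is a $KK^L$-equivalence.

For a countable amenable group $\Lambda$, a $KK^\Lambda$-class that is invertible over all finite subgroups is invertible (\cite{HK}, \cite[Theorem 8.5]{MN}). Apply this to the evaluation and take crossed products by $\Z^2$. If $u_m$ are the implementing unitaries, then the $\Pi(m)^*u_m$ commute with $\cK$ and satisfy \eqref{Weyl} with $t$ in place of $\theta$. Thus the resulting $KK^G$-equivalence is $\mathrm{id}\otimes\ev_t:\cK\otimes\cA\to\cK\otimes A_t$, where $G$ acts on $\cK$ through a representation.
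\end{proof}

\begin{lem}\label{Morita}
For a reduced fraction $p/q$, the $G$-algebra $A_{p/q}$ is isomorphic to $\End(E)$ for a $G$-vector bundle $E$ of rank $q$ over $\T^2$, on which $G$ acts faithfully by rotations.
\end{lem}

\begin{proof}
It is well known that $A_{p/q}=\End(E)$ for a bundle of rank $q$ over the spectrum $\T^2$ of the centre, which is generated by the $W(qm)$. A generator $g$ of $G$ acts affinely on $\T^2$, with linear part a rotation of order $N$. Hence it has a fixed point, which we take as origin.

The automorphism $\alpha_g$ gives $g^*E\cong E\otimes L$ for a line bundle $L$, and comparing degrees shows that $L$ is trivial. So $\alpha_g$ is implemented by a unitary bundle map $u$ covering $g$. Then $u^N$ is an invariant scalar function. As $H^1(\T^2;\Z)^G=0$, it equals $e^{2\pi ik}$ for a real function $k$. The integer $k\circ g-k$ vanishes at the origin, so $k$ is invariant. Now $e^{-2\pi ik/N}u$ defines the action on $E$.
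\end{proof}

\subsection{Stable Uniqueness}
We quote two theorems, for a separable unital algebra $D$.
\begin{enumerate}
\item[(U1)] (Gabe--Szab\'o \cite{GS}, main theorem, with trivial cocycles.) Let $\varphi,\psi:A\to D$ be equivariant homomorphisms with equal classes in $KK^G(A,D)$. Then there are an equivariant representation $\vartheta$ of $A$ on a countably generated $G$-Hilbert $D$-module $E$ and unitaries $w_k\in1+\cK(D\oplus E)$ such that $h(w_k)-w_k\to0$ and $w_k(\psi\oplus\vartheta)(a)w_k^*\to(\varphi\oplus\vartheta)(a)$ for all $h,a$.
\item[(U2)] (Lin \cite{L3}, Dadarlat--Eilers \cite{DE}.) Let $\lambda:A\to D$ be a unital homomorphism and $\vartheta$ a unital representation of $A$ on a countably generated Hilbert $D$-module. Since $A$ is simple and nuclear, $\vartheta\oplus\lambda^\infty$ is approximately unitarily equivalent to the infinite repeat $\lambda^\infty$.
\end{enumerate}

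\begin{lem}\label{unique}
Let $D$ be a separable unital $G$-algebra, $e$ an invariant projection and $f$ a full projection in $D$. Let $\varphi,\psi:A\to eDe$ be unital equivariant homomorphisms with equal classes in $KK^G(A,D)$, and let $\lambda:A\to fDf$ be a unital homomorphism. Given a finite subset of $A$ and $\epsilon>0$, there are $k$ and an invariant unitary on $eD\oplus\Ind(fD)^k$ that conjugates $\psi\oplus(\Ind\lambda)^k$ to within $\epsilon$ of $\varphi\oplus(\Ind\lambda)^k$ on that set.
\end{lem}

\begin{proof}
The unitaries of (U1) asymptotically commute with $e\oplus\vartheta(1)$. Compress by this projection, average over $G$, and take polar parts. We may thus assume that $\vartheta$ is unital and that the unitaries are invariant and lie in $1+\cK(eD\oplus E)$.

Since $\vartheta$ is a summand of $\Ind(\res\vartheta\oplus\lambda^\infty)$, we may replace it by the latter. Apply (U2) over $fDf$, which is Morita equivalent to $D$, and induce the unitaries obtained. This lets us replace $\vartheta$ by $(\Ind\lambda)^\infty$ with an arbitrarily small error. The projections onto $eD\oplus\Ind(fD)^k$ are invariant and commute with both representations. They also asymptotically commute with any element of $1+\cK$. A last compression and polar decomposition finish the proof.
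\end{proof}

\section{The AC Projection and its K-theory}

In this section we construct a small invariant AC projection and compute the K-theory of its cutdown. Its complement is the sum of an orthogonal orbit, a flat projection in the terminology of \cite{W4}.

\begin{lem}\label{AC}
There are finite dimensional subalgebras $F_n=M_n\otimes F_n'$ of $A$, with units $f_n$, such that:
\begin{enumerate}
\item the translates $h(f_n)$, $h\in G$, are mutually orthogonal;
\item $\|f_na-af_n\|\to0$ and $\mathrm{dist}(f_naf_n,1\otimes F_n')\to0$ for all $a\in A$;
\item $e_n=1-\sum_hh(f_n)$ satisfies $0<\tau(e_n)<\tau(f_n)/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n$, a finite subset of $A$, and $\delta>0$. The tracial Rokhlin property gives an AC sequence of projections with asymptotically orthogonal translates and traces tending to $1/N$. By Lemma \ref{orth} and functional calculus the translates can be made exactly orthogonal. Let $f^0$ be a late term, with $\tau(f^0)>1/N-\delta$.

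As $f^0Af^0$ has tracial rank zero, it contains a finite dimensional algebra $F$ whose unit $f^1$ nearly commutes with the finite set, cuts it down nearly into $F$, and satisfies $\tau(f^0-f^1)<\delta$. The commutant of $F$ in $f^1Af^1$ is isomorphic to a finite sum of corners of $A$. So it contains a copy of $M_n$ whose unit $f_n$ satisfies $0<\tau(f^1-f_n)<\delta$. Take $F_n'=f_nF$. Then $0<\tau(e_n)<3N\delta$. Now let the finite sets increase and the errors tend to zero quickly enough.
\end{proof}

Write $e=(e_n)$ and $f=(f_n)$. For fixed $i,j$ let $f_{ij}\in A_\infty$ be given by the matrix units of $M_n\otimes1$. All these elements commute with $A$. Our object of study is the cutdown
\[
\varphi:A\to eA_\infty e,\qquad \varphi(a)=ea .
\]

\begin{dfn}
The \emph{K-data} of an equivariant homomorphism $A\to A_\infty$ are the induced maps
\[
K_0^H(A)\to\textstyle\prod K_0^H(A)/\bigoplus K_0^H(A)\quad(H\le G),\qquad K_1(A)\to\prod K_1(A)/\bigoplus K_1(A).
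\]
A sequence in $KK^G(A,A)$ also induces such maps, which we call its K-data.
\end{dfn}

For a cutdown and $H=\{\pm1\}$, this is the information recorded by the trace vector and K-matrix of \cite{W5}.

The homomorphism $\lambda(a)=fa$ has range in $\prod F_n/\bigoplus F_n$, so it is zero on $K_1$. Since $K_0(A)$ is free, the map that $\lambda$ induces from $K_0(A)$ to $\prod K_0(A)/\bigoplus K_0(A)$ is given by a sequence $y_n\in\End K_0(A)$, with $y_n[1]=[f_n]$.

\begin{lem}\label{Kdata}
The cutdown $\varphi$ has the K-data of the sequence $1-\tr y_n$. Moreover
\[
\tau(e_n)^{-1}\,\tau\circ(1-Ny_n)\longrightarrow\tau\quad\text{on }K_0(A).
\]
\end{lem}

\begin{proof}
The inclusion $A\to A_\infty$ is $\varphi\oplus\Ind\lambda$, so the first statement follows from \eqref{Frob} and \eqref{Mackey}. In particular, for a projection $P\in A$ and large $n$, the class $(1-Ny_n)[P]$ is that of a projection in $e_nAe_n$ whose distance from $e_nPe_n$ tends to zero. Every weak* limit point of the states $\tau(e_n\,\cdot\,e_n)/\tau(e_n)$ is a trace on $A$, hence equals $\tau$. This gives the second statement.
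\end{proof}

\section{Classes from Rational Rotation Algebras}

In this section we show that classes like $1-\tr y_n$ factor through two rational fibres and the space $Y$.

Let $p/q<\theta<p'/q'$ be consecutive convergents in $I$, so that $p'q-pq'=1$. Define functionals on $K_0(A)$ by
\[
\ell(m+n\theta)=mq+np,\qquad \ell'(m+n\theta)=mq'+np' .
\]
They form the basis dual to the positive classes $p'-q'\theta$ and $q\theta-p$. Hence $\tau$ lies in the open cone spanned by $\ell,\ell'$. The Rieffel projections form a continuous field of trace $t$. So, under the identifications of Lemma \ref{field}, an irreducible representation of $A_{p/q}$ induces $\ell$, and one of $A_{p'/q'}$ induces $\ell'$.

Call $x\in KK^G(A,C(Z))$ \emph{rational} for this pair if $x[\ev_\theta]$ is the class of a module on which $\cA$ acts through $A_{p/q}\oplus A_{p'/q'}$. The same definition applies to plain classes. Sums and transfers of rational classes are rational. If $Z$ is a point or $\Gamma$, the \emph{rank} of $x$ is the induced functional $K_0(A)\to K_0(C(Z))=\Z$.

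\begin{lem}\label{equiv}
There is an invertible $s^0=(s_1,s_2)\in KK^G(A,\C\oplus C(\Gamma))$ whose components have ranks $\ell',\ell$ and are differences of rational classes.
\end{lem}

\begin{proof}
Lemmas \ref{field} and \ref{Morita}, applied at $p/q$, identify $A$ with $C(\T^2)$ in $KK^G$. Restriction to $\Gamma$ and evaluation at the origin become rational classes $s_2$ and $x$ of rank $\ell$. Evaluation at the origin for $p'/q'$ gives a rational class $x'$ of rank $\ell'$.

Let $\beta\in K_0^G(A)$ be the image of the Bott class, which is invertible in $KK^G(\C,C_0(\Omega))$. Then $s_2\beta=0$. Also $x\beta=1-\chi^{\pm1}$ generates the augmentation ideal of the representation ring $R(G)$. The class $\res\beta$ generates $\ker\ell$, so it is $\pm(q\theta-p)$. Therefore $x'\beta\in R(G)$ has dimension $\pm1$, and we can choose $\rho\in R(G)$ with $(x'+\rho x)\beta=\pm1$.

The two vertex orbits of $\Gamma$ have coprime sizes. So some integer combination $\nu\in KK^G(C(\Gamma),\C)$ of the evaluations at these orbits sends $[1]$ to an element of dimension one. Put
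\[
s_1=x'+\rho x-(\dim\rho)\,\nu s_2 .
\]
This is a difference of rational classes, it has rank $\ell'$, and $s_1\beta=\pm1$. Thus $s_1$ splits the long exact sequences of the extension $0\to C_0(\Omega)\to C(\T^2)\to C(\Gamma)\to0$. It follows that $(s_1,s_2)$ is bijective on $KK^G(D,\cdot\,)$ for all separable $D$, and so is invertible.
\end{proof}

\begin{lem}\label{positive}
Let $Z$ be a point or $\Gamma$, and let $x\in KK^G(A,C(Z))$ be a difference of rational classes. Then $x+\tr(a\ell+b\ell')$ is rational whenever the integers $a,b$ are both large enough.
\end{lem}

\begin{proof}
The plain classes $\ell,\ell'$ are rational, so it suffices to find one pair $a,b$ when $x=-z$ with $z$ rational. Let $\bar z=(\res z)[\Phi]$, a rational plain class. The Flip is $-1$ on $K_1(A)$, so $\res z+\bar z$ vanishes on $K_1$. Hence it equals $a\ell+b\ell'$ for some integers $a,b$, and
\[
-z+\tr(a\ell+b\ell')=(\tr\res z-z)+\tr\bar z .
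\]
The bracket is rational because a module $E$ is a summand of $\Ind\res E$.
\end{proof}

By the pigeonhole principle we can fix an infinite set $\mathcal S$ of convergent pairs as above whose quadruples $(p,q,p',q')$ all agree modulo $N$.

\begin{prop}\label{factor}
Take a pair in $\mathcal S$ with functionals $\ell,\ell'$. Let $y\in\End K_0(A)$ be such that $\tau\circ(1-Ny)$ lies in the open cone spanned by $\ell,\ell'$. Then for all but finitely many pairs in $\mathcal S$, with functionals $\tilde\ell,\tilde\ell'$, there is an invertible $s\in KK^G(A,C(Y))$ of ranks $\tilde\ell',\tilde\ell$ such that $s(1-\tr y)$ is rational for the first pair.
\end{prop}

\begin{proof}
The group $G$ acts trivially on $K_0(C(Y))=\Z^2$. So \eqref{Frob} gives $\tr(a)\tr(b)=N\tr(ab)$ for $a,b\in\End(\Z^2)$. Consequently
\[
M\longmapsto\widehat M=1+\tr\big((M-1)/N\big)
\]
is a homomorphism from $\{M\in\mathrm{GL}(2,\Z):M\equiv1\bmod N\}$ to the invertible elements of $KK^G(C(Y),C(Y))$. By the choice of $\mathcal S$, the matrix $M=(\tilde\ell',\tilde\ell)\circ(\ell',\ell)^{-1}$ lies in this group. Put $s=\widehat Ms^0$. It has the stated ranks, and by \eqref{Frob} the components of $s(1-\tr y)$ are
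\[
s_1+\tr\Big(\frac{\tilde\ell'\circ(1-Ny)-\ell'}N\Big),\qquad
s_2+\tr\Big(\frac{\tilde\ell\circ(1-Ny)-\ell}N\Big).
\]
As the second pair runs through $\mathcal S$, its denominators $\tilde q,\tilde q'$ tend to infinity, and $\tilde\ell/\tilde q$ and $\tilde\ell'/\tilde q'$ tend to $\tau$. So the coordinates of the two fractions in the basis $\ell,\ell'$ all tend to $+\infty$. The classes $s_1,s_2$ stay fixed, and Lemma \ref{positive} applies.
\end{proof}

\section{Approximation by Invariant Blocks}

In this section we replace the cutdown $\varphi$ by a map into a block. We need the following two lemmas, which are proved in Section 7.

\begin{lem}\label{exist}
Suppose $r\in KK^G(C(Y),A)$ sends the units of both summands of $C(Y)$ to classes of positive trace. Then $r=[R][\pi^*]$ for a module $R$ from $C(X)$ to $A$ on which the characteristic function of each isolated point of $X$ is nonzero.
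\end{lem}

\begin{lem}\label{detect}
Let $d=(d_n)\in A_\infty$, where the $d_n$ are nonzero invariant projections. Two equivariant homomorphisms $A\to dA_\infty d$ with the same K-data have the same class in $KK^G(A,dA_\infty d)$.
\end{lem}

\begin{prop}\label{local}
Every finite subset of $A$ lies within any given $\epsilon>0$ of the range of an admissible embedding of a block.
\end{prop}

\begin{proof}
We keep the notation of Section 3.

\medskip\noindent{\bf Step 1: the blocks.}
By Lemma \ref{Kdata}, for each large $n$ we can choose a pair in $\mathcal S$ whose open cone contains $\tau\circ(1-Ny_n)$, in such a way that the chosen pairs converge to $\theta$. Fix $n$, and take $s$ from Proposition \ref{factor} for this pair and $y=y_n$. We take the second pair so late that $\tilde\ell,\tilde\ell'$ are positive on the minimal projections of $F_n$. Then there are
\begin{itemize}
\item a module $S_0$ from $\cA$ to $C(Y)$ of class $s(1-\tr y_n)[\ev_\theta]$, on which $\cA$ acts through the two fibres of the chosen pair;
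\item a plain module $S_1$ from $F_n$ to $C(Y)$ of class $(\res s)[F_n\hookrightarrow A]$.
\end{itemize}
The inverse $r=s^{-1}$ sends the two units to classes whose restrictions form the basis dual to $\tilde\ell',\tilde\ell$. These have positive trace, so Lemma \ref{exist} gives a module $R$.

The module $\pi^*S_0\otimes R$ has class $(1-\tr y_n)[\ev_\theta]$. Its underlying $G$-Hilbert module has class $[1]-\tr[f_n]=[e_n]$, so it is isomorphic to $e_nA$ by (P). The left action becomes a unital equivariant homomorphism $\psi_n:\cA\to e_nAe_n$.

The plain module $\pi^*S_1\otimes R$ has the class of the inclusion of $F_n$. By cancellation it is isomorphic to $f_nA$ as a plain module from $F_n$ to $A$. Inducing gives $\pi^*(\Ind S_1)\otimes R\cong(1-e_n)A$.

Put $S=\pi^*(S_0\oplus\Ind S_1)$. Since $[e_n]+N[f_n]=[1]$ in $K_0(A)$, the bundle $S$ has rank $\tilde q'$ at $*$ and rank $\tilde q$ elsewhere. The two isomorphisms above give $S\otimes R\cong A$, and hence a unital equivariant homomorphism
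\[
\End(S)\longrightarrow\End(S\otimes R)=A .
\]
It is nonzero on the matrix summands. It sends the edge unitary to the class $\partial r$, which is nonzero because $r$ is invertible and the base edge lies on a cycle of $\Gamma$. So it is admissible. By construction its range $B_n$ contains $\psi_n(\cA)$ and every $h(F_n)$.

\medskip\noindent{\bf Step 2: comparison with the cutdown.}
The chosen pairs converge to $\theta$, so $\|\psi_n(a)\|\to0$ for $a\in\ker\ev_\theta$. Hence $(\psi_n)$ defines a unital equivariant homomorphism $\psi:A\to eA_\infty e$. Since $\ev_\theta$ is a $KK^G$-equivalence, $\psi$ has the K-data of $1-\tr y_n$. By Lemma \ref{Kdata}, so does $\varphi$.

Let $d=e+\sum_hh(f_{11})$. By Lemma \ref{AC}(3), $e$ is equivalent to a subprojection of $f_{11}$. Each $h(f_{11})$ is equivalent to $f_{11}$. Thus $f_{11}$ is full in $dA_\infty d$. By Lemma \ref{detect}, there is a separable unital invariant subalgebra $D\subset dA_\infty d$ containing $\varphi(A)$, $\psi(A)$ and $f_{11}A$, in which $f_{11}$ is full and $[\varphi]=[\psi]$.

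Apply Lemma \ref{unique} with the homomorphism $a\mapsto f_{11}a$, and extend scalars from $D$ to $A_\infty$. The partial isometries $h(f_{i1})$ commute with $A$. They identify $eA_\infty\oplus\Ind(f_{11}A_\infty)^k$ equivariantly with $d'A_\infty$, where
\[
d'=e+\sum_hh(f_{11}+\dots+f_{kk}).
\]
The two representations become $a\mapsto d'a$ and $a\mapsto\psi(a)+(d'-e)a$. Adding $1-d'$ to the unitary of Lemma \ref{unique}, we get an invariant unitary $w\in A_\infty$ with
\[
\big\|w\big(\psi(a)+(1-e)a\big)w^*-a\big\|<\epsilon
\]
on the given finite set. The element $\psi(a)+(1-e)a$ lies in $\prod B_n/\bigoplus B_n$. Lift $w$ to invariant unitaries $w_n\in A$. Then $w_nB_nw_n^*$ is as required for large $n$.
\end{proof}

\section{Inductive Limit Structure}

In this section we prove the three theorems of the Introduction.

\begin{proof}[Proof of Theorems \ref{Fourier} and \ref{Cubic}]
We use the standard passage from local approximation to inductive limits \cite{Lo}. Proposition \ref{local} gives admissibly embedded blocks $D_n\subset A$ with $A\subset\prod D_n/\bigoplus D_n$. Let $B\subset A$ be an equivariantly embedded block. By Lemma \ref{stable}, for all large $n$ there is a unital equivariant homomorphism $B\to D_n$ that is as close as we like to the inclusion on a given finite set.

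Fix a dense sequence $(a_i)$ in $A$. Choose inductively blocks $B_k$ among the $D_n$, dense sequences in them, finite sets $\mathcal F_k\subset B_k$, and unital equivariant homomorphisms $j_k:B_k\to B_{k+1}$ with $\|j_k(b)-b\|<2^{-k-1}$ on $\mathcal F_k$. We require $\mathcal F_k$ to contain
\begin{itemize}
\item elements within $2^{-k}$ of $a_1,\dots,a_k$;
\item the edge unitary and the units of the summands of $B_k$;
\item $j_{k-1}(\mathcal F_{k-1})$, and the images in $B_k$ of the first $k$ terms of the dense sequences of $B_1,\dots,B_k$.
\end{itemize}
Then $j_{k,\infty}=\lim_mj_m\cdots j_k$ exists pointwise on $B_k$, and moves the elements of $\mathcal F_k$ by less than $2^{-k}$. So it is admissible, hence injective. Since $j_{k,\infty}=j_{k+1,\infty}j_k$, the ranges increase. They are invariant and their union is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) The cases $g=1$ and $g=-1$ are \cite{EE} and \cite{W1}, and order four is Theorem \ref{Fourier}.

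Conversely, let $(B_n)$ be an Elliott tower for $\alpha_g$. The automorphism acts on $K_1(B_n)$ by a signed permutation matrix, and $K_1(B_n)\to K_1(A)$ is onto for large $n$. So $g$ has finite order. It remains to exclude orders $3$ and $6$, and by squaring we may assume the order is $3$.

After changing signs of basis vectors, $K_1(B_n)$ is then a permutation module. In such a module the kernel of $1+g+g^2$ is the range of $1-g$. This property passes to the direct limit $\Z^2$. But there $1+g+g^2=0$ and $\det(1-g)=3$, a contradiction.

(b) For large $n$, the $\sigma$-invariant part of $K_0(B_n)$ maps onto $K_0(A)$. It is generated by one orbit sum for each orbit of summands. Orbits of length $2$ or $4$ contribute elements of $2K_0(A)$. Since $K_0(A)/2K_0(A)$ needs two generators, at least two summands are invariant.

If every circle summand were invariant, then $\sigma^2$ would act trivially on $K_1(B_n)$. This is impossible for large $n$, as $\sigma^2=-1$ on $K_1(A)$. So some circle summand is not invariant, and neither is its image.
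\end{proof}

\section{KK-theory of the Graph Algebras}

In this section we prove Lemmas \ref{exist} and \ref{detect}.

\subsection{Proof of Lemma \ref{exist}}
The component of $r$ at $*$ is realized by (P). Let $r_2$ be the component on $\Gamma$, and write $\Gamma'=\Gamma(H_0',H_1')$. We first realize $\partial r_2$ on a module of small trace.

Choose a nonzero projection $Q\in A$ with $N\tau(Q)<\tau(r_2[1])$, and a unitary in $QAQ$ of class $\partial r_2$. The unitary defines a homomorphism $C_0(0,1)\to QAQ$. Inducing, we obtain
\[
\rho:C_0((0,1)\times G)\to\End(E),\qquad E=\Ind(QA).
\]
Functions on $[0,1]\times G$ act as multipliers of the hereditary subalgebra generated by the range of $\rho$. Also $C(G)$ acts on $E$ by the projections onto the summands. Let $D_i$ be the algebra of invariant operators on $E$ that commute with $C(G/H_i')\subset C(G)$. It is isomorphic to $Q(A\rtimes H_i')Q$, so it is AF. It contains $\rho(c)$ for every $c\in C_0(0,1)$, viewed as a function independent of $G$.

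Take $c\in C_0(0,1)$ with $0\le c\le1$ and $c=1$ on $[\frac13,\frac23]$. Write $c-c^2=c_0+c_1$, with $c_0$ supported in $[0,\frac13]$ and $c_1$ in $[\frac23,1]$. The algebras $J_i=\overline{\rho(c_i)D_i\rho(c_i)}$ are AF and mutually orthogonal. The multiplier $\rho(c)$ of $J_i$ is a projection modulo $J_i$. Projections lift modulo AF ideals \cite{Br}, so there is $b_i=b_i^*\in J_i$ such that $\rho(c)+b_i$ is a projection in $M(J_i)$. This means that
\[
\rho(c_i)+b_i-b_i\rho(c)-\rho(c)b_i-b_i^2=0\qquad(i=0,1).
\]
Adding the two equations shows that $P=\rho(c)+b_0+b_1$ is an invariant projection.

Let $\gamma:[0,1]\to[0,1]$ be $0$ on $[0,\frac13]$, be $1$ on $[\frac23,1]$, and be affine in between. For $\xi\in C(\Gamma')$, the multiplier $\rho(\xi\circ\gamma)$ commutes with $\rho(c)$. It multiplies $J_i$, on either side, as the element $\xi|_{G/H_i'}$ of $C(G/H_i')$ does. So it commutes with $b_i$, and hence with $P$. Thus $\xi\mapsto\rho(\xi\circ\gamma)P$ makes $R_0=PE$ a module from $C(\Gamma')$ to $A$. When $\xi$ vanishes at the vertices, $\rho(\xi\circ\gamma)P=\rho(\xi\circ\gamma)$. Therefore $\partial[R_0]=\partial r_2$.

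By \eqref{exact}, $r_2-[R_0][\pi^*]=v(z_0,z_1)$ for some $z_i\in K_0^{H_i}(A)$. By the choice of $Q$,
\[
[G:H_0]\,\tau(z_0)+[G:H_1]\,\tau(z_1)>0 .
\]
Equation \eqref{slide} lets us move any amount $N\tau(w)$, $w\in K_0(A)$, from one term to the other. These amounts are dense in $\mathbb R$, so we can make both terms positive. By (P), $z_i$ is then given by a nonzero module $Z_i$ from $C(G/H_i)$ to $A$.

Each vertex orbit of $\Gamma$ is the bijective image under $\pi$ of an orbit in $X$. For $N=4$ the orbit over the fixed vertex is $\{*'\}$. Let $C(X)$ act on $Z_i$ through these orbits. The sum of $R_0$, $Z_0$, $Z_1$ and the module at $*$ is the required $R$. \qed

\subsection{Proof of Lemma \ref{detect}}
Put $D=dA_\infty d$. We begin with three facts about its K-theory.

\medskip
(i) \emph{The maps from $K_0^H(D)$ to $\prod K_0^H(A)/\bigoplus K_0^H(A)$ and from $K_1(D)$ to $\prod K_1(A)/\bigoplus K_1(A)$ are injective.} For $K_0^H$ this follows from cancellation in $A\rtimes H$. A unitary in $M_k(d_nAd_n)$ with trivial class lies in the identity component, by stable rank one. By real rank zero it is then a limit of unitaries with finite spectrum \cite{L1}. So it is joined to $1$ by a path of length at most $4$, which gives the claim for $K_1$. In particular $K_0(D)$ is torsion free and $G$ acts trivially on it.

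\medskip
(ii) \emph{For $H=H_0,H_1$, the group $K_0^H(A)/\tr_HK_0(A)$ is torsion free.} The group $H$ fixes a vertex of $\Gamma$. Lemma \ref{equiv} therefore gives $K_0^H(A)\cong R(H)\oplus R(H)\oplus T$, where $T\subset K_0^H(C(\Gamma))$ is the kernel of evaluation at that vertex. The group $T$ is torsion free because $A\rtimes H$ is AF. The range of $\tr_H$ is spanned by the regular representations in the two copies of $R(H)$, and these are primitive elements. (For the Flip this can also be read off from the basis in \cite[Section 2.3]{W5}.)

\medskip
(iii) \emph{The same holds for $D$.} Suppose a nonzero multiple of $z\in K_0^H(D)$ is a transfer. By (ii), the coordinates of $z$ satisfy $z_n=\tr_Hw_n$ for large $n$. We have $|H|\tau(w_n)=\tau(z_n)=O(\tau(d_n))$. So for some $k$ independent of $n$, the class $w_n+k[d_n]$ is that of a projection in $M_{2k}(d_nAd_n)$. Thus $(w_n)$ comes from some $w\in K_0(D)$, and $z=\tr_Hw$ by (i).

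\medskip
By (i), the difference $x$ of the two classes in the lemma induces zero on $K_1$ and on every $K_0^H$. By Lemma \ref{equiv} we may replace its domain $A$ by $\C$ or by $C(\Gamma)$. For $\C$ we have $x=x[1]=0$. For $C(\Gamma)$ we have $\partial x=0$, so $x=v(z_0,z_1)$ by \eqref{exact}.

Fix $i$ and put $H=H_i$. Since $H$ permutes the edges freely, every $H$-vector bundle of constant rank on the vertices extends to $\Gamma$. Take one of rank $|H|$ whose fibre is the regular representation at the vertex $(i,1)$ and which is trivial over the other vertices. Let $\xi\in K_0^H(C(\Gamma))$ be $|H|[1]$ minus its class. Then
\[
0=x\xi=|H|z_i-\tr_H\res z_i .
\]
By (iii), $z_i=\tr_{H_i}w_i$ for some $w_i\in K_0(D)$. By \eqref{slide}, $x=v(\tr_{H_0}(w_0+w_1),0)$. Evaluating on the unit in ordinary $K_0$ gives $N(w_0+w_1)=0$. Hence $w_0+w_1=0$ and $x=0$. \qed

\section{Appendix A: Orthogonal Translates}

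In this section and the next, the $D_n$ are arbitrary unital $G$-algebras and $\mathcal Q=\prod D_n/\bigoplus D_n$.

\begin{lem}\label{orth}
A positive contraction in $\mathcal Q$ whose translates are mutually orthogonal lifts to a sequence of positive contractions with the same property.
\end{lem}

\begin{proof}
Let $a$ be a positive contraction in a unital $G$-algebra $D$. Let $P_\eta\in D^{**}$ be its spectral projection for $(\eta,\infty)$, and put
\[
\delta(a,\eta)=\max_{h\ne1}\|P_\eta h(P_\eta)\|.
\]
Fix $0<\eta<\eta'$ and write $\delta=\delta(a,\eta)$. We claim that there is a unitary $u\in D$ with
\[
\|u-1\|\le N\delta,\qquad \delta(uau^*,\eta')\le C\delta^2,
\]
where $C$ depends only on $N$.

Put $P=P_{\eta'}$, and choose $b\in C^*(a)$ with $P\le b\le P_\eta$. Write $b_h=h(b)$ and $P_h=h(P)$. The element
\[
T=\tfrac12\sum_{j\ne1}(b^2b_j^2-b_j^2b^2)
\]
is skew-adjoint, of norm at most $N\delta$. Let $h\ne1$. We have $Pb^2b_j^2P_h=(Pb_j)(b_jP_h)$. This equals $PP_h$ if $j=h$, and has norm at most $\delta^2$ for the other $j\ne1$. Also $\|Pb_j^2b^2P_h\|\le\delta^2$. Hence
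\[
PTP_h=\tfrac12PP_h+O(\delta^2).
\]
Use this for $h^{-1}$, take adjoints and apply $h$. This gives $Ph(T)P_h=-\frac12PP_h+O(\delta^2)$. With $u=\exp T$ we obtain
\[
Pu^*h(u)P_h=P(1-T+h(T))P_h+O(\delta^2)=O(\delta^2),
\]
which proves the claim.

Suppose now that $\delta\le1/(2C)$. Iterate the claim along thresholds $\eta=\eta_0<\eta_1<\dots<2\eta$. The errors at least halve at each step, so the products of the unitaries converge to a unitary $u$ with $\|u-1\|\le2N\delta$. The element $u(a-2\eta)_+u^*$ has mutually orthogonal translates, and is within $2\eta+4N\delta$ of $a$.

Finally, let $(a_n)$ be any lift of the given element by positive contractions. For fixed $\eta$ we have $\delta(a_n,\eta)\le\eta^{-2}\max_{h\ne1}\|a_nh(a_n)\|\to0$. Apply the above to $a_n$, with $\eta$ tending to zero slowly enough.
\end{proof}

\section{Appendix B: Stability of Blocks}

In this section we show that approximate equivariant homomorphisms from a block are close to exact ones. We use two lifting results. First, $C_0((0,1),M_q)$ is semiprojective \cite{Lo}. Second, finite dimensional $G$-algebras are equivariantly semiprojective \cite{Ph}. That is, a unital equivariant homomorphism from such an algebra to $M/\overline{\bigcup J_k}$, where the $J_k$ are increasing invariant ideals of a unital $G$-algebra $M$, lifts unitally and equivariantly to some $M/J_k$.

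\begin{lem}\label{stable}
Let $B$ be a block and $\phi:B\to\mathcal Q$ a unital equivariant homomorphism. Given a finite subset of $B$ and $\epsilon>0$, there are unital equivariant homomorphisms $\phi_n:B\to D_n$, for large $n$, with $\|(\phi_n(b))-\phi(b)\|<\epsilon$ on that set.
\end{lem}

\begin{proof}
Let $J$ be the ideal of $B$ over the open edges. It is the direct sum of the translates of $J_1=C_0((0,1),M_q)$, and $B/J$ is finite dimensional. Apply Lemma \ref{orth} to the image of a strictly positive contraction of $J_1$. By semiprojectivity, $\phi|_{J_1}$ lifts into the hereditary subalgebras generated by the lifts obtained. Translating, we get equivariant homomorphisms $\rho_n:J\to D_n$ that lift $\phi|_J$.

Fix a small $\delta>0$. Let $\gamma$ be the equivariant endomorphism of $B$ that reparametrizes each edge so as to be constant on $[0,\delta]$ and on $[1-\delta,1]$ and affine in between. As $\delta\to0$, it tends pointwise to the identity. So it suffices to lift $\phi\gamma$.

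Let $c\in J$ be an invariant scalar function with $0\le c\le1$ and $c=1$ on $[\delta,1-\delta]$ in every edge. Let $L_n$ be the hereditary subalgebra of $D_n$ generated by $1-\rho_n(c)$. Since $\rho_n(J)$ commutes with $\rho_n(c)$, the sum $C_n=\rho_n(J)+L_n$ is a unital invariant C*-subalgebra with ideal $L_n$. The formula $\bar\rho_n(b)=\rho_n(cb)+L_n$ defines a unital equivariant homomorphism $B\to C_n/L_n$.

For $b\in B$, the element $\phi((1-c)b)=\phi(1-c)^{1/2}\phi(b)\phi(1-c)^{1/2}$ lifts to $\prod L_n$. Hence $\phi(b)$ has a lift $(b_n)\in\prod C_n$ with $b_n+L_n=\bar\rho_n(b)$. Such a lift is unique modulo $\bigoplus L_n$. We therefore get a unital equivariant homomorphism
\[
\tilde\phi:B\to\textstyle\prod C_n/\bigoplus L_n
\]
that lifts $\phi$ and agrees with $(\rho_n)$ on $J$.

For $b\in J$ we have $(1-c)\gamma(b)=0$, so $\rho_n(\gamma(b))$ annihilates $L_n$. Thus the composition of $\tilde\phi\gamma$ with the natural map to $\prod M(L_n)/\bigoplus L_n$ factors through $B/J$. By equivariant semiprojectivity it lifts, for large $n$, to unital equivariant homomorphisms $\mu_n:B\to M(L_n)$.

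The maps $\mu_n$ and $\bar\rho_n\gamma$ agree in $M(L_n)/L_n$, and $C_n$ is the pullback of $M(L_n)$ and $C_n/L_n$ over that algebra. So they define unital equivariant homomorphisms $\phi_n:B\to C_n$. Let $(b_n)$ represent $\tilde\phi(\gamma(b))$. Then $\phi_n(b)-b_n$ lies in $L_n$, and its image in $M(L_n)$ tends to zero in norm. Hence $(\phi_n)$ lifts $\phi\gamma$.
\end{proof}

\end{document}
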